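\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\bu{{\bf u}}
\def\cA{{\mathcal A}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\fm{{\mathfrak m}}

\numberwithin{equation}{section}

\newtheorem{cor}{COROLLARY}[section]
\newtheorem{prop}[cor]{PROPOSITION}

\theoremstyle{definition}
\newtheorem{theorem}{THEOREM}

\begin{document}
\title{\bf An Upper Bound for Twin Primes Without Exceptional Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:}
We prove unconditionally that the number of prime pairs with a given even
difference is eventually at most $3.15$ times the Hardy--Littlewood
prediction. The best previous constant was $3.203$.

\section{\bf Introduction}

Fix a positive even integer $h$. According to Hardy and Littlewood, the
relative error $E_h(x)$ in
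\begin{equation}\label{1.1}
S_h(x)=\sum_{n\le x}\Lambda(n)\Lambda(n+h)=BC(h)x\bigl(1+E_h(x)\bigr)
\end{equation}
should tend to zero. Here
\begin{equation}\label{1.2}
B=2\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr),\qquad
C(h)=\prod_{\substack{p|h\\p>2}}\frac{p-1}{p-2}\ .
\end{equation}
Following Heath-Brown [H-B], Friedlander and Iwaniec [FI2] showed that
\begin{equation}\label{1.3}
E_h(x)\ll L(1,\chi)\log x+1/\log x
\end{equation}
for every primitive real character $\chi$ modulo $D$ and every
$x\ge D^{3500}$. Versions in terms of a real zero of $L(s,\chi)$ were given by
Tao and Ter\"av\"ainen [TT] and by Matom\"aki and Merikoski [MM], the latter
for $x\ge D^{10}$.

All of these bounds are small only if $\chi$ is exceptional, and exceptional
characters have now been ruled out [O]; see also [Ba]. Thus
$L(1,\chi)\gg1/\log D$, and \eqref{1.3} says no more than Brun's estimate
$E_h(x)\ll1$. Widening its range would give nothing new. What can still be
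improved is the size of the bound, and we do this with no character present.

\begin{theorem}
Let $h$ be a positive even integer. For all sufficiently large $x$,
\begin{equation}\label{1.4}
|E_h(x)|\le 2.15\ ,\qquad\text{that is,}\qquad S_h(x)\le 3.15\,BC(h)x\ .
\end{equation}
\end{theorem}

\begin{cor}
The number of primes $p\le x$ for which $p+2$ is prime is at most
$(3.15+o(1))Bx(\log x)^{-2}$.
\end{cor}

Earlier constants in the corollary include $4$ (Bombieri and Davenport [BD]),
$3.9171$ (Chen [Ch]), $3.5$ (Bombieri, Friedlander and Iwaniec [BFI]),
$3.454$ (Fouvry and Grupp [FG]), $3.3996$ (Wu [W]), $3.2996$ and $3.229$
(Lichtman [L1], [L2]), and $3.203$ (Pascadi [P2]). The plain linear sieve
would give $3.2$ if the primes had level of distribution $x^{5/8}$ for
arbitrary weights.

Pascadi reaches that level for triply well-factorable weights. These cover the
moduli $p_1\cdots p_r$, with $p_1>\dots>p_r$, such that
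$p_1\cdots p_{j-1}p_j^3<x^{5/8}$ for every $j$. In Sections 2--4 we lower the
exponent $3$ to $5/2$ in the bilinear sums that we need. The dispersion method
makes two copies of part of the modulus, and we factor both copies, in
different ways. This halves the size of the pieces which have to be fitted
into the available ranges. The framework is that of [BFI], Maynard [Ma] and
[P2], and the spectral input is from [P1]. Keeping both copies inside the
second application of Cauchy's inequality is familiar from Zhang's work [Z].

In Sections 5--8 we adapt the linear sieve to these moduli. The terms still
out of reach are treated by the switching principle, and we finish with a
piecewise linear weight. Switching at every stage of Buchstab's iteration is
the idea of Chen's double sieve [Ch], [W]. Our passage to limiting densities
is in the spirit of Ford and Maynard [FM]. The numerical work can be checked
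by hand, and the proof does not use [O].

The theorem falls far short of the conjecture. It gives no lower bound for
$S_h(x)$, and it does not reach the constant $2$ which the parity phenomenon
sets as the limit for sieve methods. Nor have we passed the exponent $5/8$.

\section{\bf A Mean Square of Kloosterman Fractions}

In this section and the next, all parameters are bounded by a fixed power of
$x$, and $\eps>0$ is arbitrarily small. Fix a real smooth function $\Phi$
supported on $\frac12\le|t|\le2$ and a smooth function $g$ of compact support
in $(0,\infty)^2$.

We quote Pascadi's refinement of Theorem 12 of Deshouillers and Iwaniec [DI].
Let $b$ be a positive integer, let $\xi$ be real, and let $C,D,H,L,N,R,S\gg1$
with $N\ll HL$ and $L^2\ll RS$. Take any set of coprime pairs $r\asymp R$,
$s\asymp S$. To each pair attach a number $w_{r,s}\ll1$ and coprime integers
$\ell,\ell'\asymp L$, and put
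$$
a_{r,s}(n)=\sum_{j\ell-j'\ell'=n}\Phi(j/H)\Phi(j'/H)\,e\bigl(\xi(j-j')\bigr)\ .
$$
Then
\begin{equation}\label{2.1}
\sum_{r,s}w_{r,s}\sum_{N<n\le2N}a_{r,s}(n)\sum_{\substack{c,d\\(rd,sc)=1}}
g\Bigl(\frac cC,\frac dD\Bigr)e\Bigl(\pm bn\frac{\overline{rd}}{sc}\Bigr)
\ll x^\eps AI\ ,
\end{equation}
where
\begin{align*}
A^2&=\sum_{r,s}\Bigl\{\sum_{N<n\le2N}|a_{r,s}(n)|^2
+(b,rs)\frac{NH}L\Bigl(1+\frac HL\Bigr)\Bigr\}\ ,\\
I^2&=bND^2R+\Bigl(1+\frac{C^2}{R^2SY}\Bigr)^{1/3}CS(C+DR)(RS+bN)\ ,\\
Y&=\max\Bigl(1,\frac{NH}{(H+L)L(1+H|\xi|)}\Bigr)\ .
\end{align*}
This is the bound for incomplete Kloosterman sums in [P1, Corollary 18],
applied with the large sieve inequality [P1, Theorem 3]. Both are restated in
Section 3 of [P2]. We have rounded the Kim--Sarnak exponent $7/32$ up to $1/3$.

Now, for $i=1,2$, let $v_i\asymp V_i$ run over squarefree integers with
exactly $t_i$ prime factors, where $t_i$ is fixed. Put $V=V_1V_2$. Given
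$|\gamma(v_1,v_2)|\le1$ and an integer $b\ne0$, consider
$$
\Sigma=\sum_{c\asymp C}\sum_{d\asymp D}\Bigl|
\sum_{\substack{v_1,v_2\\(dv_1,cv_2)=1}}\gamma(v_1,v_2)
\sum_j\Phi\Bigl(\frac jH\Bigr)
e\Bigl(\xi j+bj\frac{\overline{dv_1}}{cv_2}\Bigr)\Bigr|^2
$$
under the assumptions
\begin{equation}\label{2.2}
H\ge1,\qquad |b|H\ll V,\qquad H|\xi|\ll x^\eps,\qquad CV_2\ll DV_1=T\ .
\end{equation}

Colour each prime red or blue at random. The probability that $v_1$ is entirely
red and $v_2$ entirely blue is $2^{-t_1-t_2}$ if $(v_1,v_2)=1$, and is zero
otherwise. By Cauchy's inequality we may therefore suppose that every $v_1$
which occurs is coprime to every $v_2$ which occurs.

Insert a smooth majorant in $c,d$ and expand the square. Write $v=v_1v_2$,
$v'=v_1'v_2'$ and
$$
r=[v_1,v_1'],\qquad s=[v_2,v_2'],\qquad
\ell=\frac{v'}{(v,v')},\qquad \ell'=\frac{v}{(v,v')}\ .
$$
The coprimality conditions become $(rd,sc)=1$, and the two fractions combine to
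$bn\,\overline{rd}/sc$ with $n=j\ell-j'\ell'$. The terms with $n=0$ have
$jv'=j'v$, so they contribute $O(x^\eps CDHV)$.

In the other terms put $r,s,|n|$ in dyadic ranges $R,S,N$. With $G=V^2/RS$ we
have $(v,v')\asymp G$ and $L=V/G$. Each pair $r,s$ comes from $O(1)$ choices of
$v_1,v_1',v_2,v_2'$, so we are left with $O(1)$ sums of the form \eqref{2.1}.
Write $\max(N,L)=\rho HL$, so that $\rho\ll1$. There are $O(\rho H^2)$ pairs
$j,j'$ with $|n|\le2N$, and each $n$ arises $O(1+H/L)=O(G)$ times. Since
$(b,rs)$ is $O(x^\eps)$ on average,
$$
A^2\ll x^\eps\rho H^2V^2,\qquad Y\gg x^{-\eps}\rho H^2/V\ .
$$
Moreover $|b|N\ll V^2/G=RS$, $D^2R\ll T^2$, $C^2S\ll(CV_2)^2$ and
$CDRS\ll T^2V$. Hence
$$
I^2\ll T^2V^2+x^\eps\Bigl(1+\frac{(CV_2)^2G^2}{\rho V^3H^2}\Bigr)^{1/3}
\frac{T^2V^3}{G}\ .
$$
The resulting bound for $AI$ is largest when $\rho\asymp G\asymp1$. We have proved

\begin{prop}\label{p2}
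Under the conditions \eqref{2.2},
$$
\Sigma\ll x^{O(\eps)}\Bigl\{CDHV+HV^{5/2}T
\Bigl(1+\frac{(CV_2)^2}{V^3H^2}\Bigr)^{1/6}\Bigr\}\ .
$$
\end{prop}

\section{\bf Estimation of the Dispersion}

From now on the even integer $h\ne0$ may have either sign. Fix $0<\eta<1$ and
$t\ge0$. For $1\le i\le t$ take pairwise disjoint sets of primes lying in
$[P_i,2P_i]$, where $P_i\ge x^\eta$. Let $\cQ$ consist of the products of one
prime from each set, and put $Q=P_1\cdots P_t$. Let $V_1$ and $V_2$ be any two
subproducts of $P_1\cdots P_t$, which may overlap, and put $V=V_1V_2$.

Let $MN\asymp x$. Take coefficients $\alpha_m,\beta_n,\lambda_r$ bounded by $1$
and supported on $m\asymp M$, $n\asymp N$, $r\asymp R$. Suppose that no $n$ in
the support has a prime factor below $x^\eta$, and that every $r$ in the
support is coprime to $h$ and to all $q\in\cQ$. Assume that
\begin{equation}\label{3.1}
R\le x^{-\eta}N,\qquad N^2Q^2\le x^{1-\eta}V,\qquad N^3Q^2V^3\le x^{2-\eta}R\ .
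\end{equation}
Since $V\le Q^2$, we have $N\ll M$. Our goal is to estimate
$$
{\mathcal E}=\sum_r\lambda_r\sum_{q\in\cQ}\ \sum_{r|mn+h}\alpha_m\beta_n
\Bigl({\bf 1}_{q|mn+h}-\frac1q\Bigr)\ .
$$

Apply Cauchy's inequality in $r$ and $m$, keeping $r$ in the support of
$\lambda_r$ and giving $m$ a smooth majorant $\psi(m/M)$ supported on
$m\asymp M$. With $\Gamma(\cQ)=\sum_{q\in\cQ}1/q\ll1$, we get
\begin{equation}\label{3.2}
|{\mathcal E}|^2\ll RM\bigl\{{\mathcal N}(\cQ,\cQ)
-2\Gamma(\cQ)\,{\rm Re}\,{\mathcal N}(\cQ,\{1\})
+\Gamma(\cQ)^2{\mathcal N}(\{1\},\{1\})\bigr\}\ ,
\end{equation}
where
$$
{\mathcal N}(\cQ_1,\cQ_2)=\sum_r\sum_{q_1\in\cQ_1}\sum_{q_2\in\cQ_2}
\sum_{n_1,n_2}\beta_{n_1}\overline{\beta_{n_2}}
\sum_{\substack{rq_1|mn_1+h\\ rq_2|mn_2+h}}\psi(m/M)\ .
$$
We shall show that in all three cases
\begin{equation}\label{3.3}
{\mathcal N}(\cQ_1,\cQ_2)=\Gamma(\cQ_1)\Gamma(\cQ_2){\mathcal X}
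+O\bigl(x^{-\eta/10}MN^2/R\bigr)\ ,
\end{equation}
where
$$
{\mathcal X}=\hat\psi(0)M\sum_r\frac1r
\sum_{\substack{n_1\equiv n_2\,(r)\\(n_1,r)=1}}\beta_{n_1}\overline{\beta_{n_2}}\ .
$$

The congruences force $(n_i,rq_i)=1$ and $r|n_2-n_1$. If a prime $p$ divides
$(n_1,n_2)$ or $(q_1,q_2)$, then $p\ge x^\eta$ and $pr|n_2-n_1$. To count such
terms, choose $m,n_1$, then $r,q_1,p$ by the divisor bound, then $n_2$, and
finally $q_2$. They contribute
$$
\ll x^{1+\eps}\bigl(1+x^{-\eta}N/R\bigr)\ll x^{\eps-\eta}MN^2/R\ .
$$
In the remaining terms $(n_2q_1,n_1q_2)=1$, and $m$ runs over one class $m_0$
modulo $rq_1q_2$. By Poisson's formula the sum over $m$ equals
\begin{equation}\label{3.4}
\sum_j e\Bigl(\frac{jm_0}{rq_1q_2}\Bigr)
\int\psi\Bigl(\frac{\xi rq_1q_2}M\Bigr)e(-j\xi)\,d\xi\ .
\end{equation}
The frequency $j=0$ gives the main term of \eqref{3.3}. Indeed, the condition
$(n_2q_1,n_1q_2)=1$ can be dropped there with an error
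$O(x^{\eps-\eta}MN^2/R)$, since it concerns only primes $p\ge x^\eta$.

Let $Q_i\in\{1,Q\}$ be the size of $q_i$, and put $J=RQ_1Q_2/M$, $K=N/R$.
Frequencies beyond $x^\eps J$ are negligible. This settles the case
$\cQ_1=\cQ_2=\{1\}$, so let $\cQ_1=\cQ$. If $\cQ_2=\{1\}$, replace $V_2$ by $1$
and $V$ by $V_1$. In either case \eqref{3.1} gives
\begin{equation}\label{3.5}
KJ\asymp N^2QQ_2/x\le x^{-\eta}V,\qquad
ZK\le x^{-\eta},\quad\text{where } Z=V^3N^2Q^2/x^2\ .
\end{equation}

Write $n_2-n_1=kr$, so that $0<|k|\ll K$, and write $m_0n_i+h=rq_il_i$. Then
$n_2q_1l_1-n_1q_2l_2=hk$, whence
$$
\frac{m_0}{rq_1q_2}=\frac{l_1}{n_1q_2}-\frac h{n_1rq_1q_2}
\equiv hk\,\frac{\overline{n_2q_1}}{n_1q_2}+O\Bigl(\frac1{xJ}\Bigr)\pmod 1\ .
$$
The last term may be discarded, because $J\ll V\le x^{2/3}$.

Factor $q_i=v_iw_i$ with $v_i\asymp V_i$, according to the chosen subproducts.
Put $c=n_1w_2$ and $d=n_2w_1$. These have sizes $C=NQ_2/V_2$ and $D=NQ/V_1$.
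Split the sum over $j\ne0$ by a smooth dyadic partition $\Phi(j/H)$ with
$1\le H\ll x^\eps J$. In \eqref{3.4} we have $\xi\asymp1/J$, and Mellin
inversion of $\psi$ separates $v_1v_2$ from the other variables.

There are $O(CD)$ choices of $r,n_1,n_2,w_1,w_2$, and each triple $k,c,d$
arises from $O(x^\eps)$ of them. By Cauchy's inequality the non-zero
frequencies contribute
$$
\ll x^\eps J^{-1}(CDK\Sigma^*)^{1/2}\ ,
$$
where $\Sigma^*$ is the bound of Proposition \ref{p2} for $b=hk$ and $T=NQ$.
That bound increases with $H$, so \eqref{3.5} gives
$$
\frac{K\Sigma^*}{CDV^2}\ll x^{O(\eps)}
\Bigl\{\frac{KJ}V+Z^{1/2}\Bigl(1+\frac{K^2}Z\Bigr)^{1/6}\Bigr\}
\ll x^{O(\eps)}\bigl\{x^{-\eta}+(ZK)^{1/3}\bigr\}\ .
$$
As $CDV/J=MN^2/R$, this proves \eqref{3.3}. The main terms cancel in
\eqref{3.2}, and we obtain

\begin{prop}\label{p3}
Under the assumptions of this section, ${\mathcal E}\ll x^{1-\eta/20}$.
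\end{prop}

\section{\bf A Partition of the Modulus}

Fix a number $U>8/5$, as close to $8/5$ as we please, and put
$$
y=x^{1/U},\qquad \lambda=\frac8{5U}<1\ .
$$
The {\it type} of $p_1\cdots p_r$, where $p_1\ge\dots\ge p_r$, is the tuple
$\bu=(u_1,\dots,u_r)$ with $p_i=y^{u_i}$. We write $|\bu|=u_1+\dots+u_r$ and
$\ell=\ell(\bu)=1-|\bu|$. A tuple $u_1>\dots>u_r>0$, possibly empty, is called
{\it admissible} if
\begin{equation}\label{4.1}
u_1\le\tfrac12,\qquad u_1+\tfrac32u_2\le\tfrac45,\qquad
u_1+\dots+u_{j-1}+\tfrac52u_j\le1\quad(j\ge3)\ .
\end{equation}
Conditions on absent entries are ignored. If $\bu$ is admissible, then so is
every decreasing tuple $(\bu,v)$ with $v\le\frac25\ell$.

Let $\bu$ be admissible, let $P_j=y^{u_j}$, and let $N=x^{\nu/8}$ with
$8/3\le\nu\le4$. We distribute the $P_j$ by means of three accounts, with
initial balances
$$
\rho_1=\nu,\qquad\rho_2=2,\qquad\rho_3=8-2\nu\ .
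$$
At step $j$ put $w=5u_j$. If $w\le\rho_1$, charge $w$ to the first account.
Otherwise make two charges of $w$, each to the second or the third account.
We claim that this can be done so that at all times
\begin{equation}\label{4.2}
\rho_1,\rho_2,\rho_3\ge0,\qquad 4\rho_2+\rho_3\ge\rho_1\ .
\end{equation}
These inequalities hold at the start, and survive any charge to the first
account. The first step is such a charge, since $5u_1<8/3$.

Suppose that $w>\rho_1$ at the second step. Then $\nu<5u_1+w\le4-w/2$, so
$\rho_3>w$. Also $w\le8/5$. We make one charge to each of the last two
accounts, after which $4\rho_2=8-4w\ge w>\rho_1$.

Suppose that $w>\rho_1$ at a step $j\ge3$. Before this step
$$
2\rho_1+\rho_2+\rho_3=10(1-u_1-\dots-u_{j-1})\ge5w\ ,
$$
so $\rho_2+\rho_3>3w$. We make each charge in turn to the larger of these two
balances. Both stay non-negative, and afterwards $\rho_2+\rho_3>w>\rho_1$.
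This proves the claim.

Let $R_0$ be the product of the $P_j$ charged to the first account, and $Q$ the
product of the others. For $i=1,2$, let $V_i$ be the product of those $P_j$ in
$Q$ whose $i$-th charge went to the second account. Then \eqref{4.2} gives
\begin{equation}\label{4.3}
R_0\le N^\lambda,\qquad Q^2/V\le(x/N^2)^\lambda,\qquad
Q^2V^3/R_0\le(x^2/N^3)^\lambda\ .
\end{equation}
If $\nu$ stays away from $4$, it follows that \eqref{3.1} holds with some fixed
$\eta>0$ whenever $R_0\le R\le R_0x^{(1-\lambda)/4}$.

By a {\it box} we mean a fixed product of intervals whose closures are disjoint
and compact in $(0,\infty)$. Call a box $I_1\times\dots\times I_k$
{\it regular} if $U$ is interior to $I_1+\dots+I_k$, and the sum of some of the
$I_i$ has its closure in $(U/3,U/2)$. The integers in $(x,2x]$ whose type lies
in such a box form a {\it regular set} $\cA$. We have $|\cA|\asymp x/\log x$.
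Put
$$
\cA_d=\{n+h:\ n\in\cA,\ d|n+h\}\ .
$$

Let $\cU$ be a box of admissible tuples, and write $d\in\cU$ if the type of $d$
lies in $\cU$. Let $z>0$ lie below its intervals. Let $|\xi_e|\le1$ be supported
on integers $e\le x^{(1-\lambda)/4}$ which are coprime to $h$ and composed of
primes below $y^z$.

To evaluate $\sum_{d\in\cU}\sum_e\xi_e|\cA_{de}|$, put $e$ and all the prime
variables in dyadic ranges. Each piece of $\cA$ is then a convolution having a
factor of length $N$ as above. Write $de=rq$, where $r$ is the product of $e$
and the primes belonging to $R_0$. We remove the constraint $x<mn\le2x$ by
Perron's formula. Proposition \ref{p3} then allows us to replace $|\cA_{rq}|$
by $|\cA_r|/q$ in that piece. Since $r\ll x^{1/2-\eta}$, what remains is covered
by the Bombieri--Vinogradov theorem for convolutions [BFI, Theorem 0]. We conclude

\begin{prop}\label{p4}
For a regular set $\cA$, for $\cU$ and $\xi_e$ as above, and for any $A>0$,
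$$
\sum_{d\in\cU}\sum_e\xi_e\Bigl(|\cA_{de}|-\frac{|\cA|}{\varphi(de)}\Bigr)
\ll x(\log x)^{-A}\ .
$$
\end{prop}

\section{\bf Sifting by Small Primes}

Let $\cA$ be either a regular set or the set of primes in $(x,2x]$. As usual,
$S(\cA_d,w)$ counts the elements of $\cA_d$ with no prime factor below $w$. Put
$$
W=BC(h)|\cA|/\log y\ .
$$
For fixed $z>0$ and $d\le y$, Brun's sieve applied to $n(n+h)$ gives
\begin{equation}\label{5.1}
S(\cA_d,y^z)\ll_z W/d\ .
\end{equation}
We use the measure $d\fm=\prod du_i/u_i$ on decreasing tuples. On those of sum
$Y$ and any length $k$ we use $d\fm_Y=du_1\cdots du_{k-1}/u_1\cdots u_k$.

We claim that, for $\cU$ and $z$ as in Proposition \ref{p4} with $z\le c_0$,
\begin{equation}\label{5.2}
\sum_{d\in\cU}S(\cA_d,y^z)=\Bigl(\frac{e^{-\gamma}}z
+O\bigl(e^{-c_0/z}\bigr)+o(1)\Bigr)\fm(\cU)W\ .
\end{equation}
Here $c_0>0$ and the implied constant depend only on $U$ and $h$. For regular
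sets this follows from Proposition \ref{p4} and the fundamental lemma
[FI1, Chapter 6], because
$$
\prod_{p<y^z,\ p\nmid h}\Bigl(1-\frac1{p-1}\Bigr)
\sim\frac{BC(h)e^{-\gamma}}{z\log y}\ .
$$

To pass to the primes we use a covering by regular sets. Call an integer
{\it rough} if it has no prime factor below $y^z$. For each $k\le2/z$ divide
${\mathbb R}^k$ into cubes of a small side $\varrho$, with $U/\varrho$
irrational. For large $x$, the type of every rough $n\in(x,2x]$ lies in a cube
which meets the hyperplane $|\bu|=U$. Discard the cubes whose closures contain
a point with $u_i=u_j$ for some $i\ne j$, or with $u_i=z$, or with a subsum
equal to $U/3$, $U/2$ or $2U/3$. We discard $O(\varrho^{2-k})$ cubes in
dimension $k\ge2$. They account for $O_z(\varrho x/\log x)$ integers $n$. For
only $O_z(\varrho x/\log^2x)$ of these is $n+h$ rough, as one sees by fixing all
prime factors of $n$ but one and applying Brun's sieve.

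Positive numbers with sum $U$, each below $2U/3$, have a subsum in
$[U/3,2U/3]$, and hence one in $[U/3,U/2]$. So each remaining cube either is
regular or has $u_1>2U/3$ throughout.

On the rough integers in $(x,2x]$, the characteristic function of the primes is
\begin{equation}\label{5.3}
\sum_{e|n,\ e\le x^{1/3}}\mu(e)-b(n)\ ,
\end{equation}
where $b(n)$ is the same sum for composite $n$ and is zero for prime $n$. The
function $b$ is constant on each regular cube of our covering, and vanishes on
the other remaining cubes.

Formula \eqref{5.2} also holds when $\cA$ is the set of rough multiples of a
rough $e\le x^{1/3}$. Indeed $de\le x^{23/24}$, so we can apply the fundamental
lemma to $n(n+h)$ in a progression modulo $de$. The $d$ with $(d,e)>1$ are
negligible. Now sum \eqref{5.2} according to \eqref{5.3}, and let
$\varrho\to0$. The main terms combine to the one for the primes. The error term
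is multiplied by at most
$$
\frac{\log x}x\sum_{\substack{n\le2x\\ n\ {\rm rough}}}\tau(n)\ll z^{-2}\ .
$$
On decreasing $c_0$ we obtain \eqref{5.2} for the primes.

Next we let $x\to\infty$ through any sequence. For each $r\ge1$, place the mass
$S(\cA_d,p_r)/W$ at the type of every squarefree $d=p_1\cdots p_r\le y$. By
\eqref{5.1}, along a subsequence these measures converge weakly, for all $r$,
to measures $\cS(\bu)\,d\fm$. The density $\cS(\bu)$ is bounded where $u_r$ is
bounded away from zero. For $r=0$ we put $u_0=1/2$ and
$\cS(\emptyset)=\lim S(\cA_1,y^{1/2})/W$. For $0<z\le u_r\le\ell$, define
\begin{equation}\label{5.4}
\cS(\bu;z)=\cS(\bu)+\int_z^{u_r}\cS(\bu,v)\frac{dv}v\ .
\end{equation}
This is continuous and non-increasing in $z$. By Buchstab's identity it is the
limiting density of the masses $S(\cA_d,y^z)/W$. Applying \eqref{5.2} to
rational $z$ and to all boxes, we obtain

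\begin{prop}\label{p5}
For almost every admissible $\bu$, including the empty tuple, and for all
$z\le\min(u_r,c_0)$,
$$
\cS(\bu;z)=e^{-\gamma}/z+O\bigl(e^{-c_0/z}\bigr)\ .
$$
\end{prop}

We discard the null sets on which this or a later statement of the same kind
fails. We also discard the tuples having a non-null set of discarded
extensions. By Fubini's theorem these form a null set as well.

\section{\bf Variation of the Sifting Range}

Let $F,f$ be the functions of the linear sieve [FI1, Chapter 12], and put
$\phi^+(s)=sF(s)/2e^\gamma$, $\phi^-(s)=sf(s)/2e^\gamma$. Thus $\phi^+=1$ on
$[1,3]$ and $\phi^-(s)=\log(s-1)$ on $[2,4]$. Moreover
\begin{equation}\label{6.1}
\frac d{ds}\phi^\pm(s)=\frac{\phi^\mp(s-1)}{s-1}\ ,\qquad
\phi^-(s)\le\frac s{2e^\gamma}\le\phi^+(s)\ ,
\end{equation}
where the equation holds for $s>3$ with the upper sign and for $s>2$ with the
lower.

Put $z_0=8/25$ if $\cA$ is regular, and $z_0=1/5$ if $\cA$ is the set of primes.
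Fix $\eps>0$. Let $\Delta^\pm$ be the least non-negative functions such that
\begin{align}
\cS(\bu;z)&\le\frac2\ell\bigl(\phi^+(s)+\Delta^+(s)\bigr)+\eps z
\qquad(s\ge1)\ ,\label{6.2}\\
\cS(\bu;z)&\ge\frac2\ell\bigl(\phi^-(s)-\Delta^-(s)\bigr)-\eps z
\qquad(s\ge5/2)\label{6.3}
\end{align}
for all admissible $\bu$ and all $z=\ell/s\le\min(u_r,z_0)$. We require
$\Delta^-$ to be non-increasing, and $\Delta^+$ to be constant on $[1,5/2]$ and
non-increasing on $(5/2,\infty)$.

By Proposition \ref{p5} there is a $\delta>0$ such that, for $z\le\delta$, both
inequalities hold with zero in place of $\Delta^\pm$. Hence $\Delta^\pm$ are
bounded and vanish for $s\ge1/\delta$. For $z>\delta$ we have
\begin{equation}\label{6.4}
\cS(\bu;z)=\cS(\bu;\delta)-\int_s^{\ell/\delta}\cS(\bu,\ell/t)\frac{dt}t\ .
\end{equation}
For the tuple $(\bu,\ell/t)$, sifted up to its last entry, the roles of $\ell$
and $s$ are played by $\ell(t-1)/t$ and $t-1$. This tuple is admissible when
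$t\ge5/2$. Insert \eqref{6.2} or \eqref{6.3} into \eqref{6.4} and use
\eqref{6.1}. The terms in $\eps$ add up to exactly $\eps z$, and we find
\begin{equation}\label{6.5}
\begin{aligned}
\Delta^-(s)&\le\int_{s-1}^\infty\Delta^+(t)\frac{dt}t\qquad(s\ge5/2)\ ,\\
\Delta^+(s)&\le\int_{s-1}^\infty\Delta^-(t)\frac{dt}t\qquad(s\ge7/2)\ .
\end{aligned}
\end{equation}
Put
$$
X=\int_{3/2}^\infty\Delta^+(t)\frac{dt}t,\qquad
Y=\int_{5/2}^\infty\Delta^-(t)\frac{dt}t,\qquad
Z=\int_{7/2}^\infty\Delta^+(t)\frac{dt}t\ .
$$
Suppose that \eqref{6.3} holds for $2\le s\le5/2$ with some function
$\sigma(s)\ge0$ in place of $\Delta^-(s)$. Then the same argument, together with
monotonicity in $z$ when $s<3$, gives
\begin{equation}\label{6.6}
\Delta^+(s)\le Y+\int_{\max(s,3)-1}^{5/2}\sigma(t)\frac{dt}t\qquad(s\le7/2)\ .
\end{equation}

Integrate one inequality of \eqref{6.5} over $s\ge b+1$ and the other over
$s\ge b+2$, and add. This gives
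\begin{equation}\label{6.7}
(b+1)\int_{b+1}^\infty\Delta^\mp\frac{dt}t+b\int_{b+2}^\infty\Delta^\pm\frac{dt}t
\le\int_b^{b+2}\Delta^\pm(t)\Bigl(1-\frac bt\Bigr)dt\ ,
\end{equation}
for $b\ge3/2$ with the upper signs and for $b\ge5/2$ with the lower signs.

Now let $\cA$ be regular. Since $\cS\ge0$, we may take $\sigma(t)=\log(t-1)$. Put
$$
\kappa=\int_2^{5/2}\frac{\log(t-1)}t\,dt
=\Bigl[\tfrac12\log^2t+{\rm Li}_2(1/t)\Bigr]_2^{5/2}<0.04662\ .
$$
The integrand is concave and vanishes at $t=2$. So \eqref{6.6} gives
$\Delta^+\le Y+\kappa$ on $[1,3]$, and $\Delta^+(s)\le Y+\kappa(1-4(s-3)^2)$ on
$[3,7/2]$. By \eqref{6.7} with $b=3/2$,
$$
\tfrac52Y+\tfrac32Z\le0.7291\,Y+0.637\kappa\ ,\qquad\text{so}\qquad
Y+0.8Z\le0.01677\ .
$$

Every pair $u_2<u_1\le8/25$ is admissible. For tuples of length one with
$u_1\le8/25$, the proof of the first inequality in \eqref{6.5} therefore works
for all $s\ge17/8$. Hence \eqref{6.4} gives
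$$
\tfrac12\cS(\emptyset;\tfrac8{25})\le\phi^+(\tfrac{25}8)+Y
+\int_{17/8}^{5/2}\Bigl((Y+\kappa)\log\frac{7/2}{t-1}+Z\Bigr)\frac{dt}t+\eps\ .
$$
Here $\phi^+(25/8)\le1+1/256$. By convexity the integral is at most
$0.164(Y+\kappa)+0.163Z$. The total is less than $1.0311$ for small $\eps$.

We have $2U\times1.0311<3.3$ when $U$ is close to $8/5$. The sequence of $x$ was
arbitrary, so for large $x$ any regular set satisfies
\begin{equation}\label{6.8}
\#\{n\in\cA:\ n+h\ \text{prime}\}\le3.3\,BC(h)|\cA|/\log x\ .
\end{equation}
Apply this with $-h$ in place of $h$ to the cubes of Section 5. By the prime
number theorem, a regular cube of $\fm_U$-measure $a$ gives
$|\cA|\sim ax/\log y$. Letting $\varrho\to0$, we arrive at the following form of
the switching principle.

\begin{prop}\label{p6}
Let $\Theta\ge0$ be a bounded, piecewise continuous function of types,
supported on those with all entries in $[z,2U/3]$ for some $z>0$. Then, with
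$W$ formed from the set of primes,
$$
\sum_{x<p\le2x}\Theta(\text{type of }p+h)
\le\Bigl(3.3\int\Theta\,d\fm_U+o(1)\Bigr)W\ .
$$
\end{prop}

\section{\bf Estimates for Shifted Primes}

For the rest of the paper $\cA$ is the set of primes in $(x,2x]$. The tuples of
sum $a$ with all entries at least $z$ have $\fm_a$-measure $\omega(a/z)/z$,
where $\omega$ is Buchstab's function. We have $\omega(t)\le0.5672$ for $t\ge2$.
So Proposition \ref{p6} gives
\begin{equation}\label{7.1}
\cS(\bu;z)\le1.872/z\qquad\text{if}\quad z\le1/5,\quad |\bu|\ge0.64\ ,
\end{equation}
whether or not $\bu$ is admissible.

Let $\bu$ be admissible, $z\le\min(u_r,1/5)$ and $2\le\ell/z\le5/2$. Use
\eqref{6.3} for $\cS(\bu;\frac25\ell)$, and \eqref{7.1} for the terms
$\cS(\bu,v)$ with $\frac25\ell<v<z$. This shows that we may take
$\sigma=\sigma_0+X$ in \eqref{6.6}, where
$$
\sigma_0(t)=0.936\Bigl(\frac52-t\Bigr)-\log\frac{3/2}{t-1}\ ,\qquad
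\int_2^{5/2}\sigma_0(t)\frac{dt}t<0.0103\ .
$$
The function $\sigma_0(t)-0.0206\,t$ is concave and positive at $t=2$, so it
changes sign only once. Hence the integral of $\sigma_0(t)/t$ over $[s-1,5/2]$
is at most $0.0103(7-2s)$ for $3\le s\le7/2$. It follows that
\begin{equation}\label{7.2}
\Delta^+(s)\le Y+K\min\bigl(1,(7-2s)_+\bigr),\qquad K=0.0103+0.2232X\ .
\end{equation}

Let $P$ be the value of $\Delta^+$ on $[1,5/2]$. From the definition of $X$, and
from \eqref{6.7} with $b=3/2$ and $b=5/2$, we get
\begin{align*}
X&\le0.511P+0.2614K+0.3365Y+Z\ ,\\
2.5Y+1.5Z&\le0.234P+0.358K+0.4953Y\ ,\\
Z&\le0.1516X\ .
\end{align*}
In the last line we used $\Delta^-\le X$. Add $0.168$ times the second line to
the first, and then use the third. This yields
\begin{equation}\label{7.3}
X\le0.00407+0.68P,\qquad Y\le0.00201+0.15P\ .
\end{equation}

We next show that $P=0$, using a standard weighted inequality (see [FG], [W]).
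Let $\bu$ be admissible and $\frac25\ell\le z\le\min(u_r,1/5)$, so that
$\ell\le1/2$. Consider an integer with no prime factor below $y^{\ell/4}$, and
with $j$ prime factors below $y^{2\ell/5}$. Then
$$
{\bf 1}_{j=0}\le1-\tfrac12j+\tfrac12(j-2)_+\ .
$$
Integers which are not squarefree are negligible. For the others, $(j-2)_+$
counts the triples of these prime factors which contain the two smallest.

We bound this count by Proposition \ref{p6}. If the middle prime is
$y^{\ell u}$, the cofactor has no prime factor below it. The argument of
$\omega$ is at least $(0.6-0.2\ell)/0.4\ell>2$. Therefore
\begin{align*}
\frac\ell2\cS(\bu;z)\le{}&\frac\ell2\cS\Bigl(\bu;\frac\ell4\Bigr)
-\frac\ell4\int_{1/4}^{2/5}\cS\Bigl(\bu,\ell u;\frac\ell4\Bigr)\frac{du}u\\
&+0.468\int_{1/4}^{2/5}\log(4u)\log\Bigl(\frac2{5u}\Bigr)\frac{du}{u^2}\ .
\end{align*}
The last term is $0.468\,(\frac{13}2\log\frac85-3)<0.02576$.

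All the tuples in the first line are admissible. There the functions $\phi^\pm$
contribute
$$
\phi^+(4)-\frac12\int_{1/4}^{2/5}\frac{\log(3-4u)}{u(1-u)}\,du
=1-\frac12\fm_1({\mathcal H}_0)\ ,
$$
where ${\mathcal H}_0$ is the set of decreasing triples in $[1/4,2/5]$ with sum
$1$. To check this, note that $\phi^+(4)-1$ is the measure of the triples with
entries at least $1/4$. The integral counts each such triple once for every
entry below $2/5$, and there are always two or three such entries. Since
$u_1u_2u_3\le1/27$,
$$
\fm_1({\mathcal H}_0)\ge\frac{27}{12}\Bigl(\frac1{16}-\frac3{100}\Bigr)=0.073125\ .
$$
Using $\sigma_0(t)\le0.27(5/2-t)$, we find that $\Delta^\pm$ and $\sigma$
contribute at most
$$
Y+\frac X2\log2+\frac12\int_{3/8}^{2/5}\frac{\sigma_0(4-4u)}{u(1-u)}\,du
\le Y+0.3466X+0.00072\ .
$$
The terms in $\eps$ again contribute at most $\eps z$ to $\cS(\bu;z)$. By
\eqref{7.3}, we conclude that
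$$
\cS(\bu;z)\le\frac2\ell(0.9934+0.4P)+\eps z\ .
$$
As $P$ is minimal and non-negative, it must vanish.

We now have $X\le0.00407$, $Y\le0.00201$, $Z\le0.00062$ and $K\le0.01121$. By
\eqref{6.5} and \eqref{7.2},
$$
\Delta^-(15/4)\le0.1661K+0.2412Y+Z<0.003\ .
$$
By \eqref{6.5} and \eqref{6.7} with $b=3$,
$$
4\Delta^+(5)\le0.0129K+0.4676Y<0.0011\ .
$$
Letting $\eps\to0$, we summarize these estimates as follows.

\begin{prop}\label{p7}
Let $\bu$ be admissible and $z=\ell/s\le\min(u_r,1/5)$. Then
$T=\frac\ell2\cS(\bu;z)$ satisfies
\begin{align*}
T&\le0.9934&&\text{if } s\le5/2\ ,\\
T&\le1.01322&&\text{if } s\le3\ ,\\
T&\le\phi^+(5)+0.00028&&\text{if } s=5\ ,\\
T&\ge\phi^-(s)-0.00407&&\text{if } s\ge5/2\ ,\\
T&\ge\phi^-(s)-0.003&&\text{if } s\ge15/4\ .
\end{align*}
\end{prop}

\section{\bf Proof of Theorem 1}

For $u,v\ge1/5$ put
$$
c(u)=\frac{15}4\Bigl(\frac7{15}-u\Bigr)_+,\qquad
c(u,v)=\bigl(c(u)+c(v)-1\bigr)_+=\frac{15}4\Bigl(\frac23-u-v\Bigr)_+\ .
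$$
To a type with all entries at least $1/5$ we attach the weight
\begin{equation}\label{8.1}
\theta=1-\sum_ic(u_i)+\sum_{i<j}c(u_i,u_j)\ ,
\end{equation}
and we put $\theta_-=\max(0,-\theta)$. Then $\theta+\theta_-$ is non-negative,
and it equals $1$ when $p+h$ is prime.

Let $\Pi$ be any limit point of
$$
\#\{x<p\le2x:\ p+h\ \text{prime}\}/2W\ .
$$
We shall see that $\theta<0$ only on types with at least four entries. These
entries are all less than $2U/3$, so Proposition \ref{p6} applies and gives
\begin{equation}\label{8.2}
\begin{aligned}
2\Pi\le{}&\cS(\emptyset;\tfrac15)-\int_{u>1/5}c(u)\,\cS(u;\tfrac15)\frac{du}u\\
&+\iint_{u>v>1/5}c(u,v)\,\cS(u,v;\tfrac15)\frac{du\,dv}{uv}
+3.3\int\theta_-\,d\fm_U\ .
\end{aligned}
\end{equation}

It is convenient to write $u_i=\frac13(1+\frac45\tau_i)$. Then
$c(u_i)=\frac12-\tau_i$ for $|\tau_i|\le\frac12$. If at most two of the $c(u_i)$
are non-zero, then $\theta\ge0$. If exactly three are non-zero, then in the
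corresponding variables
\begin{equation}\label{8.3}
\theta=\tfrac12\bigl(\|\tau\|-1\bigr),\qquad
\|\tau\|=|\tau_1+\tau_2|+|\tau_1+\tau_3|+|\tau_2+\tau_3|\ .
\end{equation}
The octahedron $\|\tau\|\le1$ lies in the cube $|\tau_i|\le\frac12$. Its vertices
are the permutations of $\pm(\frac12,\frac12,-\frac12)$.

\medskip
{\it The main term.}
Replace the first three terms of \eqref{8.2} by their linear sieve values
$2\phi^\pm(s)/\ell$. Their contribution to $\Pi$ is then
$$
\phi^+(5)-\int c(u)\frac{\log(4-5u)}{u(1-u)}\,du
+\iint\frac{c(u,v)\,du\,dv}{uv(1-u-v)}=1+\int_{\mathcal H}\theta\,d\fm_1\ ,
$$
where ${\mathcal H}$ is the set of decreasing triples of sum $1$ with entries at
least $1/5$. On ${\mathcal H}$ we have $\sum\tau_i=0$ and
$\theta=-(\frac12-\max|\tau_i|)_+$. Hence
$$
\int_{\mathcal H}\theta\,d\fm_1=-\frac8{25}\iint
\Bigl(\frac12-\max|\tau_i|\Bigr)_+\frac{d\tau_1\,d\tau_2}{\prod(1+\frac45\tau_i)}\ .
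$$
The measure $(\frac12-\max|\tau_i|)_+d\tau_1d\tau_2$ is even, has mass $1/8$, and
gives $\sum\tau_i^2$ the mean value $1/8$. Applying $1/a\ge2-a$ to the product,
we find that the main term is at most
\begin{equation}\label{8.4}
1-\frac8{25}\cdot\frac18\Bigl(1+\frac8{25}\cdot\frac18\Bigr)=0.9584\ .
\end{equation}

\medskip
{\it The corrections.}
By Proposition \ref{p7}, the first term of \eqref{8.2} adds at most $0.00028$.

In the second term $s=5(1-u)\ge8/3$. The integral of $c(u)/u(1-u)$ is less than
$0.2615$ over $[1/5,1/4]$, and less than $0.4105$ over $[1/4,7/15]$. So this term
adds at most
$$
0.2615\times0.003+0.4105\times0.00407<0.00246\ .
$$

In the third term $s=5(1-u-v)\le3$. We use the measure
$c(u,v)\,du\,dv/uv(1-u-v)$. Where $u+v\le1/2$, convexity gives
$1/uv(1-u-v)\le\frac{125}3-\frac{250}3(u+v-\frac25)$, so this region has measure
less than $0.069$. Elsewhere $1/uv(1-u-v)\ge27$, so the region $s<5/2$ has
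measure more than $0.109$. If all the pairs were admissible, we would add at most
$$
0.069\times0.01322-0.109\times0.0066<0.0002\ .
$$
The inadmissible pairs fill the triangle with vertices $(\frac13,\frac13)$,
$(\frac8{25},\frac8{25})$ and $(\frac25,\frac4{15})$. Its area is $1/1125$. On it
$c(u,v)$ has mean $1/30$, and $1/uv(1-u-v)\le225/8$. By \eqref{7.1} we have
$T\le1.685$ there. These pairs therefore add at most a further
$(1.685-0.9934)/1200<0.00058$. Altogether the corrections are at most
\begin{equation}\label{8.5}
0.00028+0.00246+0.0002+0.00058=0.00352\ .
\end{equation}

\medskip
{\it The switched term.}
The last integral in \eqref{8.2} is continuous in $U$, so we estimate it at
$U=8/5$. Let the type have $k$ entries, and write $c_i=c(u_i)$. If $k\le3$, at
most two of the $c_i$ are non-zero, so $\theta\ge0$. In general,
\begin{equation}\label{8.6}
\sum c_i\ge\frac{7k}4-6,\qquad \theta\ge1+(k-2)\sum c_i-\binom k2\ ,
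\end{equation}
and this shows that $\theta>0$ for $k\ge6$.

Let $k=4$. If all the entries are below $7/15$, then $\sum c_i=1$ and
$\theta\ge0$. So only the case \eqref{8.3} matters, and the fourth entry is
$\frac35(1-\frac49\sum\tau_i)$. The measure $\frac12(1-\|\tau\|)_+d\tau$ has mass
$1/12$. Writing ${\bf E}$ for the mean with respect to it, we find that the
contribution is at most
$$
\frac8{675}\,{\bf E}\Psi,\qquad\text{where}\quad
\Psi(\tau)=\Bigl(1-\frac49\sum\tau_i\Bigr)^{-1}\prod\Bigl(1+\frac45\tau_i\Bigr)^{-1}\ .
$$
We have $\Psi=\sum h_n$, where $h_n$ is the complete symmetric polynomial of
degree $n$ in the four numbers $-\frac45\tau_i$ and $\frac49\sum\tau_i$. The odd
terms have mean zero. Since ${\bf E}\tau_i^2={\bf E}(\sum\tau_i)^2=1/20$, we get
${\bf E}h_2<0.0561$.

For even $n$ the form $h_n$ is convex, being a positive multiple of an average of
$n$-th powers of linear forms. Thus $h_4+h_6+\cdots$ is at most $\|\tau\|^4$
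times its value at a vertex, which is
$$
\tfrac12\bigl(\tfrac{375}{343}+\tfrac{125}{77}\bigr)-1-\tfrac{568}{2025}<0.0779\ .
$$
As ${\bf E}\|\tau\|^4=3/14$, we have ${\bf E}\Psi<1.073$. So $k=4$ contributes
less than $0.01272$.

Let $k=5$. If some entry exceeds $7/15$, then the other four have
$\sum c_i\ge11/4$, and \eqref{8.6} applied to those four gives $\theta>0$.
Otherwise $\sum c_i=11/4$. Renumber so that $c_1\ge\dots\ge c_5$, and put
$g_i=c_i-c_{i+1}$. Keeping only the pairs $12,13,14,15,23,24$ in \eqref{8.1}, we
get
$$
-\theta\le\tfrac94-2c_1-c_2+c_5=1.15-1.6g_1-2.2g_2-1.8g_3-1.4g_4\ .
$$
The right side is non-negative on a simplex in the variables $g_i\ge0$. At each
of its five vertices $1/\prod u_i<365$, and by convexity this holds throughout.
Also $du_1\cdots du_4=\frac15(\frac4{15})^4dg_1\cdots dg_4$. So $k=5$ contributes
at most
$$
\frac{365}5\Bigl(\frac4{15}\Bigr)^4
\frac{1.15^5}{5!\times1.6\times2.2\times1.8\times1.4}<0.0007\ .
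$$

\medskip
We insert these two bounds, together with \eqref{8.4} and \eqref{8.5}, into
\eqref{8.2}. For $U$ close to $8/5$ the result is
$$
\Pi\le0.9584+0.00352+1.65\,(0.01272+0.0007)<0.9841\ .
$$
Now $2W\sim2UBC(h)x/\log^2x$, and $2U\times0.9841<3.1495$ for such $U$. Hence,
for large $x$, there are at most $3.1495\,BC(h)x/\log^2x$ primes $p\in(x,2x]$
with $p+h$ prime. Summing over dyadic intervals, and noting that higher prime
powers are negligible, we obtain $S_h(x)\le3.15\,BC(h)x$. Since $E_h(x)\ge-1$,
Theorem 1 follows.

\end{document}
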